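\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\DeclareMathOperator{\lcm}{lcm}

\title{An elementary proof of Zacharovas's Tauberian theorem for the Ingham summation method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short elementary proof of Zacharovas's necessary
and sufficient conditions for Ingham summability. One upper bound
sieve inequality, proved here in full, replaces the prime number
theorem in short intervals. The argument also sharpens his remainder
estimate and its application to multiplicative functions.
\end{abstract}

\section{Introduction}

Every function $f:\mathbb N\to\mathbb C$ can be written in exactly one
way as $f(m)=\sum_{k|m}a_k$. Its summatory function is then
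\[
A(x)=\sum_{m\leqslant x}f(m)=\sum_{k\leqslant x}a_k\left[\frac xk\right],
\]
where $[\,\cdot\,]$ is the integer part. Dropping the brackets
suggests that $A(n)/n$ tends to $\sum_k a_k/k$. This is true if the
series converges absolutely (Wintner), or if it converges and
$\sum_{k\leqslant n}|a_k|=O(n)$ (Axer); see \cite{postnikov} for both
results. Convergence by itself is not enough \cite{hardy}.

Zacharovas \cite{zach} found an exact criterion in terms of
\[
S(x)=\sum_{k\leqslant x}a_k\left[\frac xk\right]\log k
\qquad\hbox{and}\qquad
g(\sigma)=\sum_{k=1}^\infty\frac{a_k}{k^\sigma}.
\]
Our purpose is to give a simple proof of his two theorems. In both,
$a_k$ is an arbitrary sequence of complex numbers.

\begin{thm}[Zacharovas]\label{T_asymptotic}
If $S(n)=o(n\log n)$, then the series $g(\sigma)$ converges for
$\sigma>1$, and
\[
\frac{A(n)}n=g\left(1+\frac1{\log n}\right)+o(1)\qquad(n\to\infty).
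\]
\end{thm}

\begin{thm}[Zacharovas]\label{T_tauberian}
Let $C\in\mathbb C$. For $A(n)/n\to C$ it is necessary and sufficient
that
\begin{enumerate}
\item $S(n)=o(n\log n)$ as $n\to\infty$, and
\item $g(\sigma)\to C$ as $\sigma\searrow1$.
\end{enumerate}
\end{thm}

The model for this criterion is the following classical result, which
we quote only for comparison.

\begin{thmabc}[Tauber, \cite{tauber}]
The relation $\sum_{k\leqslant n}c_k\to C$ is equivalent to the pair
of relations $\sum_{k\leqslant n}kc_k=o(n)$ and
$\lim_{x\nearrow1}\sum_kc_kx^k=C$.
\end{thmabc}

The quantitative form of Theorem \ref{T_asymptotic} has an application
to multiplicative functions. The letter $p$ always denotes a prime.

\begin{thm}\label{T_multiplicative}
There is an absolute constant $R$ such that, for every completely
multiplicative $f$ with $|f|\leqslant1$, every $n\geqslant2$ and every
$\alpha\geqslant1$,
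\[
\left|\frac1n\sum_{m\leqslant n}f(m)
-\prod_{p\leqslant n}\frac{1-1/p}{1-f(p)/p}\right|
\leqslant R\,\mu_n(\alpha),
\]
where
\[
\mu_n(\alpha)=\Biggl(\frac1{\log n}\sum_{p\leqslant n}
\frac{|f(p)-1|^\alpha}p\log p\Biggr)^{1/\alpha}.
\]
\end{thm}

In \cite{zach} this is proved for $\alpha>1$, with a constant
depending on $\alpha$. That paper also gives references to related
estimates obtained by Hal\'asz's method.

The proof of Theorems \ref{T_asymptotic} and \ref{T_tauberian} in
\cite{zach} is the only earlier one known to us. It writes
$A(n)-ng(1+1/\log n)$ as a linear combination of the values $S(k)$.
The coefficients involve sums of $f_t(m)=\prod_{p|m}(1-p^{-t})$ over
short intervals, integrated with respect to $t$. They are estimated by
a long argument, split into several ranges, which depends on an
asymptotic formula of Hoheisel's type \cite{hoheisel} for the primes
in $[x,x+x^\eta]$ with some $\eta<1$. As Zacharovas points out, this
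makes the proof non-elementary.

We use the same representation, but make the comparison before
integrating. For fixed $t$, both sides are averages of the numbers
$S(k)/k$ with non-negative weights of total mass exactly $1$. To show
that two probability distributions are close, it suffices to bound one
of them \emph{from above} in terms of the other. So no asymptotic
formula in short intervals is needed, and Selberg's sieve
\cite{selberg} supplies the upper bound. The proof of Theorem
\ref{T_asymptotic} uses no result on the distribution of primes. The
necessity part of Theorem \ref{T_tauberian} uses only Chebyshev's
upper bound.

The new step is Lemma \ref{L_distance}. Lemma \ref{L_sieve} is
Selberg's usual computation (compare \cite[\S3.2]{mv}) with density
$d^{-1-t}$. Bounding a total variation distance by a sieve is an idea
familiar from the Kubilius model; see \cite{gorodetsky} for a recent
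account. From \cite{zach} we take the function $f_t$, the estimate
(\ref{rankin}), the substance of Lemmas \ref{L_identity} and
\ref{L_necessity}, and the way of bounding $S$ for multiplicative $f$.
All of these are proved again below.

Finally, put $a_k=kc_k$. Then $A(n)/n\to C$ is the definition of
Ingham summability of $\sum c_k$ to $C$ (see \cite{ingham,hardy}),
and condition 2 of Theorem \ref{T_tauberian} is $(A,\log n)$
summability. Thus condition 1 is the exact Tauberian condition between
the two methods. Analogous criteria for Ces\`aro and Voronoi means are
given in \cite{zach_cesaro,zach_voronoi}.

\section{Proofs}

Throughout, $n\geqslant2$ is an integer, $\delta=1/\log n$ and $t>0$.
The constants implied by $\ll$ are absolute. We write $\mu$ and
$\Lambda$ for the functions of M\"obius and von Mangoldt, $*$ for
Dirichlet convolution, and
\[
b(m)=\sum_{k|m}a_k\log k=S(m)-S(m-1).
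\]
Note that $S(0)=S(1)=0$. Comparison with an integral gives
\begin{equation}\label{zeta}
\frac1t<\zeta(1+t)<1+\frac1t .
\end{equation}
Put
\[
f_t(m)=\sum_{d|m}\frac{\mu(d)}{d^t}=\prod_{p|m}\left(1-\frac1{p^t}\right),
\qquad F_t(x)=\sum_{1\leqslant m\leqslant x}f_t(m).
\]
Then $0<f_t\leqslant1$, and the Dirichlet series of $f_t$ is
$\zeta(s)/\zeta(s+t)$. For any sequence $w_d$ we have
\begin{equation}\label{basic}
\sum_{d|m}\frac{w_d}{d^t}=\sum_{k|m}\frac{f_t(m/k)}{k^t}\sum_{d|k}w_d .
\end{equation}
Indeed, if $W(s)$ is the formal Dirichlet series of $w_d$, this is the
identity
\[
\zeta(s)W(s+t)=\frac{\zeta(s)}{\zeta(s+t)}\cdot\zeta(s+t)W(s+t).
\]

\begin{lem}\label{L_sieve}
For real $0\leqslant x\leqslant y$ and every integer $z\geqslant1$,
\[
(1-z^{-t})\bigl(F_t(y)-F_t(x)\bigr)\leqslant\frac{y-x}{\zeta(1+t)}+z^2 .
\]
\end{lem}

\begin{proof}
Let $s=1+t$ and $J(r)=r^s\prod_{p|r}(1-p^{-s})$, so that
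$\sum_{r|d}J(r)=d^s$. Define
\[
h(r)=\frac{\mu^2(r)}{J(r)},\qquad G=\sum_{r\leqslant z}h(r),\qquad
\lambda_d=\frac{\mu(d)d^s}{G}\sum_{r\leqslant z,\ d|r}h(r).
\]
Then $\lambda_1=1$, and $\lambda_d=0$ for $d>z$. Also
$|\lambda_d|\leqslant1$, since for squarefree $d$ we have
$d^sh(d)=\sum_{\ell|d}h(\ell)$ and therefore
\[
G|\lambda_d|=\sum_{\ell|d}h(\ell)
\sum_{r\leqslant z/d,\ (r,d)=1}h(r)\leqslant G .
\]
For squarefree $r$, the sum of $\mu(d)$ over $d$ with $\ell\,|\,d\,|\,r$
vanishes unless $r=\ell$. Hence
$\sum_{d:\,\ell|d}\lambda_dd^{-s}=\mu(\ell)h(\ell)/G$ for
$\ell\leqslant z$. Let
$w_d=\sum_{\lcm(d_1,d_2)=d}\lambda_{d_1}\lambda_{d_2}$. Then
$\sum_d|w_d|\leqslant z^2$ and
\[
\sum_d\frac{w_d}{d^s}
=\sum_{d_1,d_2}\frac{\lambda_{d_1}\lambda_{d_2}}{(d_1d_2)^s}
\sum_{\ell|(d_1,d_2)}J(\ell)
=\sum_{\ell\leqslant z}J(\ell)\left(\frac{\mu(\ell)h(\ell)}G\right)^2
=\frac1G .
\]

Since $\sum_{d|k}w_d=(\sum_{d|k}\lambda_d)^2$, every term on the right
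of (\ref{basic}) is non-negative, and the term $k=1$ is $f_t(m)$. Thus
$f_t(m)\leqslant\sum_{d|m}w_dd^{-t}$. The number of multiples of $d$
in $(x,y]$ differs from $(y-x)/d$ by at most $1$, so
\[
F_t(y)-F_t(x)\leqslant\frac{y-x}G+z^2 .
\]
For squarefree $r$, the number $h(r)$ is the sum of $m^{-s}$ over all
$m$ having the same prime divisors as $r$. Consequently
\[
G\geqslant\zeta(s)-\sum_{m>z}m^{-s}
\geqslant\zeta(s)-\sum_{j\geqslant1}z\,(jz)^{-s}=(1-z^{-t})\zeta(s),
\]
and the lemma follows.
\end{proof}

We now introduce the two distributions. For $k\geqslant1$ put
\[
u_k=\frac{F_t(n/k)}{nk^t},\qquad v_k=\frac1{\zeta(1+t)k^{1+t}},
\]
\[
P_k=P_k(t)=k(u_k-u_{k+1}),\qquad Q_k=Q_k(t)=k(v_k-v_{k+1}).
\]
Both $u_k$ and $v_k$ are non-increasing in $k$ and lie between $0$ and
$k^{-1-t}$. Hence
\begin{equation}\label{trivial}
0\leqslant P_k\leqslant k^{-t},\qquad 0\leqslant Q_k\leqslant k^{-t}.
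\end{equation}
Moreover $P_k=0$ for $k>n$.

\begin{lem}\label{L_distance}
We have $\sum_{k\geqslant1}P_k=\sum_{k\geqslant1}Q_k=1$ and
\[
\sum_{k\geqslant1}|P_k-Q_k|\ll(1+t\log n)\,n^{-t/5}+n^{-1/5}.
\]
\end{lem}

\begin{proof}
By partial summation, $\sum Q_k=\sum v_k=1$ and $\sum P_k=\sum u_k$.
Taking $w=(1,0,0,\ldots)$ in (\ref{basic}) and summing over
$m\leqslant n$ gives $\sum u_k=1$. As the total masses agree,
\begin{equation}\label{one_sided}
\sum_k|P_k-Q_k|=2\sum_k\max(P_k-Q_k,0).
\end{equation}

Let $z=\lceil n^{1/5}\rceil$. Apply Lemma \ref{L_sieve} to both terms
on the right of
\[
n(u_k-u_{k+1})
=\frac{F_t(\frac nk)-F_t(\frac n{k+1})}{(k+1)^t}
+\left(\frac1{k^t}-\frac1{(k+1)^t}\right)F_t\left(\frac nk\right).
\]
The main terms add up to $n(v_k-v_{k+1})$, and the remainders to
$z^2k^{-t}\leqslant z^2$. Multiplying by $k/n$ and rearranging, we get
\[
P_k-Q_k\leqslant z^{-t}P_k+\frac{kz^2}n .
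\]
So the terms $k<z$ contribute at most $z^{-t}+z^4/n$ to the sum on the
right of (\ref{one_sided}).

Since $F_t$ is non-decreasing, the other terms contribute at most
\[
\sum_{k\geqslant z}P_k=zu_z+\sum_{k>z}u_k
\leqslant\frac{z^{-t}}n\sum_{k\geqslant1}F_t\left(\frac nk\right)
\leqslant z^{-t}\sum_{m\leqslant n}\frac{f_t(m)}m .
\]
Here $m^\delta\leqslant e$, so (\ref{zeta}) gives
\begin{equation}\label{rankin}
\sum_{m\leqslant n}\frac{f_t(m)}m
\leqslant e\,\frac{\zeta(1+\delta)}{\zeta(1+\delta+t)}\ll1+t\log n .
\end{equation}
It remains to use $n^{1/5}\leqslant z\leqslant2n^{1/5}$.
\end{proof}

We shall need the rule that if $\sum\alpha_m$ converges absolutely and
$\sum\beta_m$ converges, then $\sum(\alpha*\beta)_m$ converges to the
product of their sums. It follows by dominated convergence, because
the $N$th partial sum is $\sum_d\alpha_d\sum_{k\leqslant N/d}\beta_k$.

\begin{lem}\label{L_identity}
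Assume that
\begin{equation}\label{growth}
S(k)=o(k^\sigma)\quad\hbox{for every }\sigma>1 .
\end{equation}
Then $g(\sigma)$ converges for $\sigma>1$, and
\begin{align}
\frac1n\sum_{k\leqslant n}\frac{a_k\log k}{k^t}\left[\frac nk\right]
&=\sum_{k\geqslant2}P_k(t)\frac{S(k)}k,\label{id_P}\\
-g'(1+t)&=\sum_{k\geqslant2}Q_k(t)\frac{S(k)}k.\label{id_Q}
\end{align}
\end{lem}

\begin{proof}
Take $w_d=a_d\log d$ in (\ref{basic}) and sum over $m\leqslant n$.
This shows that the left side of (\ref{id_P}) equals $\sum_kb(k)u_k$,
and partial summation gives (\ref{id_P}).

By (\ref{growth}) and partial summation, $\sum_kb(k)v_k$ converges to
the right side of (\ref{id_Q}). Since $a_k\log k=(\mu*b)(k)$, the rule
above gives
\[
\sum_{k\geqslant1}\frac{a_k\log k}{k^{1+t}}
=\frac1{\zeta(1+t)}\sum_{k\geqslant1}\frac{b(k)}{k^{1+t}}
=\sum_{k\geqslant1}b(k)v_k .
\]
By Abel's test, $g(1+t)$ also converges for every $t>0$. A Dirichlet
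series may be differentiated termwise to the right of its abscissa of
convergence, so (\ref{id_Q}) follows.
\end{proof}

\begin{thm}\label{T_main}
There are numbers $c_{n,k}\geqslant0$, depending only on $n$ and $k$,
such that
\begin{equation}\label{c_bound}
\sum_{k=2}^nk\,c_{n,k}\ll\frac n{\log n}
\end{equation}
and, for every sequence $a_k$ satisfying (\ref{growth}),
\begin{equation}\label{main}
\bigl|A(n)-ng(1+\delta)\bigr|\ll\sum_{k=2}^nc_{n,k}|S(k)|
+\frac n{\log n}\sum_{k>n}\frac{|S(k)|}{k^{2+\delta}\log k}.
\end{equation}
\end{thm}

This contains the main inequality of \cite[Theorem 2.5]{zach}. There
the coefficients satisfy $c_{n,k}=o(n)$ for fixed $k$, and
\[
\sum_{k=2}^{n-1}c_{n,k}k(\log k)^\varepsilon
\leqslant C(\varepsilon)\,n(\log n)^{\varepsilon-1}
\qquad(0<\varepsilon\leqslant1).
\]
The bound (\ref{c_bound}) is the limiting case $\varepsilon=0$, and it
implies both properties.

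\begin{proof}
Integrate (\ref{id_P}) over $t>0$ and (\ref{id_Q}) over $t>\delta$.
Since $g(\sigma)\to a_1$ as $\sigma\to\infty$, we obtain
\begin{align*}
\frac{A(n)}n-a_1&=\int_0^\infty\sum_{k=2}^nP_k(t)\frac{S(k)}k\,dt,\\
g(1+\delta)-a_1&=\int_\delta^\infty\sum_{k\geqslant2}Q_k(t)\frac{S(k)}k\,dt .
\end{align*}
By (\ref{zeta}) and the mean value theorem,
$Q_k(t)\leqslant t(1+t)k^{-1-t}$. For $k>n$ substitute
$t=\delta+y/\log k$. Then $t\leqslant\delta(1+y)$, so
\[
\int_\delta^\infty Q_k(t)\,dt
\ll\frac{\delta}{k^{1+\delta}\log k}\int_0^\infty(1+y)^2e^{-y}\,dy
\ll\frac{\delta}{k^{1+\delta}\log k}.
\]
Subtracting the two integral formulas therefore gives (\ref{main})
with
\[
c_{n,k}=\frac nk\left(\int_0^\delta P_k\,dt
+\int_\delta^\infty|P_k-Q_k|\,dt\right).
\]

To prove (\ref{c_bound}), let $T=2\log n/\log2$. We use Lemma
\ref{L_distance} for $t\leqslant T$, and (\ref{trivial}) for $t>T$:
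\begin{align*}
\frac1n\sum_{k=2}^nk\,c_{n,k}
&\ll\delta+\int_0^\infty(1+t\log n)\,n^{-t/5}\,dt
+Tn^{-1/5}+n\int_T^\infty2^{-t}\,dt\\
&\ll\frac1{\log n}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_asymptotic}]
Since $\sum_{k>n}k^{-1-\delta}\leqslant\log n$, Theorem \ref{T_main}
shows that, whenever (\ref{growth}) holds,
\begin{equation}\label{sup_form}
\left|\frac{A(n)}n-g(1+\delta)\right|
\ll\frac1{\log n}\max_{k\leqslant n}\frac{|S(k)|}k
+\sup_{k>n}\frac{|S(k)|}{k\log k}.
\end{equation}
If $S(k)=o(k\log k)$, then (\ref{growth}) holds, so $g(\sigma)$
converges for $\sigma>1$ by Lemma \ref{L_identity}. Both terms on the
right of (\ref{sup_form}) tend to zero.
\end{proof}

The remaining proofs use $\log=\Lambda*1$ in two ways. First,
\begin{equation}\label{factorial}
\sum_{k\leqslant n}\Lambda(k)\left[\frac nk\right]=\log n!\leqslant n\log n .
\end{equation}
Secondly, $f(m)\log m-b(m)=\sum_{k|m}a_k\log(m/k)=(\Lambda*f)(m)$,
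that is,
\begin{equation}\label{b_formula}
b=f\log-\Lambda*f .
\end{equation}

\begin{lem}\label{L_necessity}
If $A(n)=o(n)$, then $S(n)=o(n\log n)$, and $g(\sigma)\to0$ as
$\sigma\searrow1$.
\end{lem}

\begin{proof}
Summing (\ref{b_formula}) up to $n$ gives
\[
S(n)=A(n)\log n-\int_1^n\frac{A(x)}x\,dx
-\sum_{k\leqslant n}\Lambda(k)A\left(\frac nk\right).
\]
The first two terms are $o(n\log n)$. Given $\varepsilon>0$, choose
$B$ such that $|A(x)|\leqslant\varepsilon[x]+B$ for all $x\geqslant1$.
By (\ref{factorial}) and Chebyshev's bound
$\sum_{k\leqslant n}\Lambda(k)\ll n$ (see \cite[\S2.2]{mv}), the last
sum has modulus at most $\varepsilon n\log n+O(Bn)$. Thus
$S(n)=o(n\log n)$.

Now $g(\sigma)$ converges for $\sigma>1$ by Lemma \ref{L_identity}.
Multiplying by $\zeta(\sigma)$, we find that as $\sigma\searrow1$
\[
\zeta(\sigma)g(\sigma)=\sum_{m\geqslant1}\frac{f(m)}{m^\sigma}
=\sigma\int_1^\infty\frac{A(x)}{x^{\sigma+1}}\,dx
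=o\left(\frac1{\sigma-1}\right).
\]
By (\ref{zeta}), $g(\sigma)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_tauberian}]
Theorem \ref{T_asymptotic} gives sufficiency. For necessity, replace
$a_1$ by $a_1-C$. This leaves $S$ unchanged and subtracts $C$ from both
$A(n)/n$ and $g(\sigma)$, so Lemma \ref{L_necessity} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_multiplicative}]
The assertion does not involve $f(p)$ for $p>n$, so we set these
values equal to $1$. Then, for $\sigma>1$,
\[
g(\sigma)=\prod_{p\leqslant n}\frac{1-p^{-\sigma}}{1-f(p)p^{-\sigma}} .
\]
This finite product is continuous at $\sigma=1$; we write $g(1)$ for
its value there.

Complete multiplicativity gives $f\log=(f\Lambda)*f$, so
(\ref{b_formula}) becomes $b=((f-1)\Lambda)*f$. Using
$|f|\leqslant1$, $|f(p^j)-1|\leqslant j|f(p)-1|$ and
$\sum_{j\geqslant1}jp^{-j}\leqslant4/p$, we get for all $m\geqslant1$
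\[
\frac{|S(m)|}m\leqslant\sum_{k\geqslant1}\frac{|f(k)-1|\Lambda(k)}k
\leqslant4\mu_n(1)\log n .
\]
Hence (\ref{sup_form}) gives $|A(n)/n-g(1+\delta)|\ll\mu_n(1)$. As the
$Q_k$ are non-negative with sum $1$, identity (\ref{id_Q}) gives
$|g'(1+t)|\leqslant4\mu_n(1)\log n$, and so
$|g(1+\delta)-g(1)|\leqslant4\mu_n(1)$. This proves the case
$\alpha=1$.

Finally, (\ref{factorial}) and $[n/p]\geqslant n/(2p)$ for
$p\leqslant n$ imply $\sum_{p\leqslant n}(\log p)/p\leqslant2\log n$.
By H\"older's inequality, $\mu_n(1)\leqslant2\mu_n(\alpha)$ for every
$\alpha\geqslant1$.
\end{proof}

\end{document}
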